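\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title[Conformal weldings and the Toda Lax equations]{A direct proof that conformal weldings solve the dispersionless Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conformal welding, dispersionless Toda hierarchy, $C^1$ homeomorphisms, Lax equations}

\begin{abstract}
Teo showed that the conformal maps $(g,f)$ which weld a $C^1$ homeomorphism of the circle, and their inverses $(g^{-1},f^{-1})$, solve the dispersionless Toda hierarchy in suitable time variables. In this article, we give one short proof for both pairs, which also covers Teo's extension to pairs that are not welded. The theorems of Cauchy and Walsh determine the time derivatives explicitly, and the Lax equations are then an identity between formal Laurent series. No Grunsky coefficients, tau function, Hirota equations or Orlov--Schulman functions are used.
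\end{abstract}
\maketitle

\section{Introduction}

Conformal welding factors a $C^1$ homeomorphism $\gamma$ of the unit circle $S^1$ as $g^{-1}\circ f$, where $f$ and $g$ map the unit disc $\Del$ and its exterior $\Del^*$ conformally onto the two sides of a Jordan curve $\mC$. The factors are fixed by requiring
\begin{equation}\label{norm}
f(0)=0,\qquad g(\infty)=\infty,\qquad f'(0)g'(\infty)=1.
\end{equation}
We write $F=f^{-1}$ and $G=g^{-1}$.

Wiegmann and Zabrodin \cite{WZ} discovered that the exterior conformal map of an analytic curve, as a function of the harmonic moments, solves the dispersionless Toda hierarchy. Teo \cite[Theorems 4.9 and 5.8]{Teo08} found two such solutions in the welding problem. One is the pair $(G,F)$, whose times are Fourier coefficients of $\gamma$ and $1/\gamma^{-1}$. The other is the pair $(g,f)$, whose times generalize the harmonic moments. The two cases are proved separately. In each, one introduces dual variables $v_m$, identifies their derivatives with Grunsky coefficients, constructs a tau function that generates them, and applies the Hirota criterion of \cite{Teo03}. The later paper \cite{Teo09} shortens this by writing down the vector fields $\pa/\pa t_n$, but still passes through the tau function and the criterion.

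The other known route is the Riemann--Hilbert method of Takasaki and Takebe \cite[Proposition 2.5.1]{TT}. It uses the Orlov--Schulman functions and compares Laurent expansions on a common annulus (see \cite[Section 2]{MM}). Teo \cite[Section 6]{Teo08} points out that it applies formally to $(g,f)$, but not to $(G,F)$, whose series need not have a common point of convergence. The version for general contours in \cite{TTT} assumes analytic continuation across the contour.

In this paper, we treat both pairs at once, as conformal maps defined on the two sides of a curve $\Gamma$. A variation of the pair is described by one function $u$ on $\Gamma$. The function belonging to $\pa/\pa t_n$ is $p\B_n'(p)$ times the one belonging to $\pa/\pa t_0$, where $\B_n$ is the $n$-th Hamiltonian. The same relation then holds between the formal series of moments of these functions, and a few lines of algebra turn it into the Lax equations. The explicit tau function of \cite{Teo08} plays no part, and we do not rederive it.

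Several ingredients are not new. The form $\omega$ in Proposition \ref{variation} is the quantity in \cite[Lemmas 4.2 and 5.1]{Teo08}. For $\Gamma=S^1$, the vector fields of Proposition \ref{dual} are those of \cite[Section 3]{Teo09}, and that paper also reads $\pa/\pa t_n$ as a complexified vector field in both welding problems. Comparing powers of $p$ is the standard technique of \cite{TT}. When $U$ is a formal delta function, Proposition \ref{criterion} is the known passage from the radial L\"owner equation to the hierarchy \cite{TTZ}, whose chordal prototype is due to Gibbons and Tsarev \cite{GT}. Our contribution is to use this passage for an arbitrary formal series, where it replaces the tau function argument in both cases.

Section 2 fixes the setting, and Section 3 gives the algebraic criterion. The theorem is proved in Section 4. The Appendix settles two foundational points that \cite{Teo08} takes for granted, namely the supply of deformations and the boundary regularity of the welding maps.

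\section{Conformal weldings and univalent functions}

Let $\Homeo_C(S^1)$ consist of the orientation preserving homeomorphisms $\gamma$ of $S^1$ such that $\gamma$ and $\gamma^{-1}$ are $C^1$. Let $\mathfrak{D}$ consist of the pairs $(f,g)$ of univalent functions on $\Del$ and $\Del^*$ that satisfy \eqref{norm} and extend to $C^1$ embeddings of the closed discs, with $f\neq\infty$ and $g\neq0$. As in \cite{Teo08}, we take the welding pair of $\gamma\in\Homeo_C(S^1)$ to lie in $\mathfrak{D}$. Section \ref{rough} shows that this assumption can be dropped.

Throughout, $(\mL,\tL,\Gamma)$ stands for either of the following triples.
\begin{enumerate}
\item[I.] $(G,F,\mC)$, on the space $\Homeo_C(S^1)$.
\item[II.] $(g,f,S^1)$, on the space $\Homeo_C(S^1)$ or on the space $\mathfrak{D}$.
\end{enumerate}
In both cases $\Gamma$ is a Jordan curve around the origin of the $p$-plane. The functions $\tL$ and $1/\mL$ map its interior and its exterior (including $\infty$), respectively, conformally onto bounded Jordan domains. For some $r\neq0$, the expansions at $\infty$ and at $0$ have the form
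\begin{equation}\label{series}
\mL=rp+\sum_{k\leq0}\ell_kp^k,\qquad \tL=r^{-1}p+\sum_{k\geq2}\tilde\ell_kp^k.
\end{equation}
Exponents on $\mL$ and $\tL$ always denote powers. Put
\[
e_m=\frac{\mL^{-m}}{m}\quad(m>0),\qquad e_0=1,\qquad e_m=\frac{\tL^{-m}}{m}\quad(m<0).
\]
For $m>0$ the function $e_m$ is holomorphic outside $\Gamma$ and vanishes at $\infty$. For $m<0$ it is holomorphic inside $\Gamma$ and vanishes at $0$.

We use two classical theorems of Walsh \cite[Chapter II]{Walsh}. A function holomorphic in a bounded Jordan domain and continuous on its closure is a uniform limit of polynomials. A continuous function on a Jordan curve around the origin is a uniform limit of Laurent polynomials.

\begin{lemma}\label{complete}
The functions $e_m$, $m\in\Z$, span a dense subspace of $C(\Gamma)$.
\end{lemma}
\begin{proof}
Let $k\geq0$. Apply the first theorem to $p^k$ as a function of $\tL$, and to $p^{-k}$ as a function of $1/\mL$. The closed span therefore contains all Laurent polynomials, and the second theorem finishes the proof.
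\end{proof}

\section{Dispersionless Toda hierarchy}

For a formal series $A=\sum_{k\in\Z}A_kp^k$, possibly infinite in both directions, write
\[
A_+=\tfrac12A_0+\sum_{k>0}A_kp^k,\qquad A_-=\tfrac12A_0+\sum_{k<0}A_kp^k.
\]
A prime denotes $\pa/\pa p$, and $\pa_n=\pa/\pa t_n$. The Hamiltonians of a pair \eqref{series} are the Laurent polynomials\footnote{In \cite{Teo08} the exponent in the second formula is misprinted with the opposite sign. Compare \cite[Section 4.2]{TTZ}.}
\[
\B_n=(\mL^n)_+\quad(n>0),\qquad \B_n=(\tL^n)_-\quad(n<0).
\]
The dispersionless Toda hierarchy is the system of Lax equations
\begin{equation}\label{Lax}
\pa_n\Lambda=\{\B_n,\Lambda\}_T:=p\B_n'\,\pa_0\Lambda-p\Lambda'\,\pa_0\B_n,
\qquad \Lambda=\mL,\tL,\quad n\neq0.
\end{equation}
Set $\xi_0=1$, and $\xi_n=p\B_n'$ for $n\neq0$. The following criterion is pointwise, and uses only that $\pa_0$ obeys the Leibniz rule.

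\begin{proposition}\label{criterion}
Suppose there is a formal series $U$ such that
\begin{equation}\label{Loewner}
\pa_n\mL=-p\mL'\,(\xi_nU)_-,\qquad \pa_n\tL=p\tL'\,(\xi_nU)_+\qquad\text{for all }n\in\Z.
\end{equation}
Then the Lax equations \eqref{Lax} hold.
\end{proposition}
\begin{proof}
Fix $n\neq0$ and let
\[
R=(\xi_nU)_+-\xi_nU_+=\xi_nU_--(\xi_nU)_-.
\]
The exponents are bounded below in the first expression and above in the second, so $R$ is a Laurent polynomial. By \eqref{Loewner},
\[
\pa_n\Lambda=\xi_n\,\pa_0\Lambda+p\Lambda'R,\qquad\Lambda=\mL,\tL.
\]
It remains to show that $R=-\pa_0\B_n$.

If $n>0$, then $\xi_nU_+$ has only positive powers of $p$, and $\bigl(p(\mL^n)'-\xi_n\bigr)U_-$ has only negative powers. Hence
\[
R=(\xi_nU_-)_+=\bigl(p(\mL^n)'\,U_-\bigr)_+=-(\pa_0\mL^n)_+=-\pa_0\B_n.
\]
If $n<0$, then $\xi_nU_-$ has only negative powers, and $\bigl(p(\tL^n)'-\xi_n\bigr)U_+$ has only positive powers. Hence
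\[
R=-(\xi_nU_+)_-=-\bigl(p(\tL^n)'\,U_+\bigr)_-=-(\pa_0\tL^n)_-=-\pa_0\B_n.\qedhere
\]
\end{proof}

\section{The welding maps, their inverses and dispersionless Toda hierarchy}

\subsection{The variables $t_n$}
Write $x=\mL$ and $y=1/\tL$, and define
\begin{equation}\label{times}
t_m=\frac1{2\pi i}\oint_\Gamma e_m\,y\,dx\quad(m\geq0),\qquad
t_m=\frac{-1}{2\pi i}\oint_\Gamma e_m\,x\,dy\quad(m<0).
\end{equation}
These are exactly the variables of \cite{Teo08}. In case I, the substitutions $w=G(p)$ and $w=F(p)$ give, for $n\geq1$, the Fourier coefficients
\[
t_n=\frac1{2\pi in}\oint_{S^1}\frac{w^{-n}dw}{\gamma^{-1}(w)},\qquad
t_{-n}=\frac{-1}{2\pi in}\oint_{S^1}\gamma(w)w^{n-2}dw,
\]
and $2\pi i\,t_0=\oint dw/\gamma^{-1}(w)$. In case II we get
\[
t_n=\frac1{2\pi in}\oint_{S^1}\frac{g(w)^{-n}}{f(w)}\,dg(w),\qquad
t_{-n}=\frac{-1}{2\pi in}\oint_{S^1}g(w)f(w)^{n-2}df(w),
\]
and $2\pi i\,t_0=\oint dg/f$.

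\subsection{The variations of the mappings and of the variables $t_n$}\label{tangent}
A \emph{deformation} of $(f,g)=(f_0,g_0)$ is a family $(f_s,g_s)$ in the space under consideration, such that $f_s(w)$ and $g_s(w)$ are $C^1$ on $(-\vep,\vep)\times S^1$. A dot denotes $\pa/\pa s$ at $s=0$. By the maximum principle, $\dot f/w$ and $\dot g/w$ are holomorphic on $\Del$ and $\Del^*$ and continuous up to $S^1$. Since $\dot F/F'=-\dot f\circ F$ and $\dot G/G'=-\dot g\circ G$, in both cases the functions
\[
\tilde h=\frac{\dot{\tL}}{p\tL'},\qquad h=\frac{\dot\mL}{p\mL'}
\]
are holomorphic inside and outside $\Gamma$ respectively, and continuous up to $\Gamma$. We call $u=\tilde h-h\in C(\Gamma)$ the \emph{velocity} of the deformation.

To any $u\in C(\Gamma)$ we attach the formal series of moments
\[
\hat u=\sum_{k\in\Z}\frac{p^k}{2\pi i}\oint_\Gamma\frac{u(z)\,dz}{z^{k+1}}.
\]
It need not converge anywhere. Shifting $k$ shows that
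\begin{equation}\label{shift}
\widehat{\xi u}=\xi\,\hat u\qquad\text{for every Laurent polynomial }\xi.
\end{equation}

\begin{proposition}\label{variation}
For a deformation with velocity $u$,
\begin{equation}\label{action}
\dot\mL=-p\mL'\,\hat u_-,\qquad \dot{\tL}=p\tL'\,\hat u_+,\qquad
\dot t_m=\frac1{2\pi i}\oint_\Gamma e_m\,u\,px'y'\,dp.
\end{equation}
\end{proposition}
\begin{proof}
By Cauchy's theorem, $\hat u$ is the series of $\tilde h$ at $0$ minus the series of $h$ at $\infty$. By \eqref{series}, $\tilde h(0)=-\dot r/r=-h(\infty)$, so each contributes half of the constant term. Thus $\hat u_+=\tilde h$ and $\hat u_-=-h$, which gives the first two formulas.

For the third, parametrize the curve by $p=f_s(w)$ in case I and by $p=w$ in case II, where $w\in S^1$. Then $(x,y)$ becomes the pair of loops $(X_s,Y_s)=(\gamma_s,1/w)$ or $(g_s,1/f_s)$, respectively. Let $m\geq0$, and let $\Phi$ be a primitive of $e_m$ with respect to $x$. For small $s$ the difference $\Phi(X_s)-\Phi(X_0)$ is single valued, even when $\Phi=\log$. Integration by parts gives
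\begin{equation}\label{parts}
2\pi i\bigl(t_m(s)-t_m(0)\bigr)=\oint(Y_s-Y_0)\,d\Phi(X_s)-\oint\bigl(\Phi(X_s)-\Phi(X_0)\bigr)dY_0.
\end{equation}
Dividing by $s$ and letting $s\to0$, we obtain
\[
\dot t_m=\frac1{2\pi i}\oint e_m\,\omega,\qquad\omega=\dot Y\,dX_0-\dot X\,dY_0.
\]
Exchanging $X$ and $Y$ changes the sign of $\omega$, so the same formula holds for $m<0$.

Finally, $\omega=u\,px'y'\,dp$. In case II this is the definition of $u$. In case I, differentiating $f_s=g_s\circ\gamma_s$ gives
\begin{equation}\label{chain}
\dot f-\dot g\circ\gamma=(g'\circ\gamma)\,\dot\gamma.
\end{equation}
This says that $\dot\gamma=-u\,px'$ at $p=f(w)$, and here $\omega=-\dot\gamma\,dy$.
\end{proof}

The $t_m$ are complex functions on the real space $\Homeo_C(S^1)$, so $\pa/\pa t_n$ must be a complexified tangent vector. By Proposition \ref{variation}, any complex linear combination of derivatives along deformations acts on the $t_m$, and on the coefficients of $\mL$ and $\tL$, by \eqref{action} for some $u\in C(\Gamma)$. We therefore call every $u\in C(\Gamma)$ a \emph{tangent vector}, and write $\pa_u$ for its action \eqref{action}. This action is continuous in $u$, and by Lemma \ref{dense} the only vectors we have added are limits of such combinations.

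\subsection{The derivatives with respect to $t_n$}

\begin{proposition}\label{dual}
A tangent vector $u$ is determined by the numbers $\pa_ut_m$, $m\in\Z$. For each $n\in\Z$, the equations $\pa_ut_m=\delta_{nm}$, $m\in\Z$, are solved by
\[
u_n=\frac{\xi_n}{p^2x'y'}.
\]
\end{proposition}
\begin{proof}
If all $\pa_ut_m$ vanish, the measure $u\,px'y'\,dp$ annihilates every $e_m$. Then $u=0$ by Lemma \ref{complete}.

For the second claim we must show that
\[
\frac1{2\pi i}\oint_\Gamma e_m\,\xi_n\frac{dp}{p}=\delta_{nm}.
\]
If $n=0$, the left side is $e_m(\infty)$ for $m\geq0$ and $e_m(0)$ for $m\leq0$, as required. Otherwise $\xi_n\,dp/p=d\B_n$. If $mn\leq0$, then $e_m$ and $\B_n$ are holomorphic on the same side of $\Gamma$, and the integral vanishes. If $mn>0$, let $\Lambda=\mL$ for $n>0$ and $\Lambda=\tL$ for $n<0$. Then $e_m$ and $\B_n-\Lambda^n$ are holomorphic on the same side of $\Gamma$, so the left side equals
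\[
\frac1{2\pi i}\oint_\Gamma\frac{\Lambda^{-m}}{m}\,d\Lambda^n=\delta_{nm}.\qedhere
\]
\end{proof}

Thus $\pa/\pa t_n=\pa_{u_n}$ exists as a tangent vector at every point. By uniqueness, it agrees with any realization of $\pa/\pa t_n$ through deformations. Also, a deformation that keeps all $t_m$ constant has zero velocity at every $s$, and so is constant. This is the sense in which the $t_m$ are coordinates in \cite{Teo08}. As there, the existence of flows for finite time is not asserted.

\begin{theorem}\label{main}
On $\Homeo_C(S^1)$, each of the pairs $(\mL,\tL)=(g^{-1},f^{-1})$ and $(\mL,\tL)=(g,f)$ satisfies the dispersionless Toda hierarchy \eqref{Lax} with respect to its variables \eqref{times}. So does the pair $(g,f)$ on $\mathfrak{D}$.
\end{theorem}
\begin{proof}
Let $U=\widehat{u_0}$. Since $u_n=\xi_nu_0$, we have $\widehat{u_n}=\xi_nU$ by \eqref{shift}. So \eqref{action} gives \eqref{Loewner}, and Proposition \ref{criterion} applies.
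\end{proof}

\appendix
\section{Deformations and boundary regularity}

Under the standing assumptions of \cite{Teo08}, the proof above is complete. Here we justify the choice of tangent space, and then remove the assumption that the welding maps are $C^1$ up to the boundary.

\subsection{The supply of deformations}
The construction below is the standard one behind Kirillov's vector fields \cite{Ki}. It uses the theorem of Ahlfors and Bers \cite{AB}: if a Beltrami coefficient depends holomorphically on a parameter, then so does the value at each point of its quasiconformal solution fixing $0,1,\infty$.

\begin{lemma}\label{dense}
In each case, the complex span of the velocities is dense in $C(\Gamma)$.
\end{lemma}
\begin{proof}
On $\mathfrak{D}$, let $u$ be a Laurent polynomial. Approximate $f'u_+$ and $-g'u_-$ uniformly by polynomials $a$ in $p$ and $b$ in $1/p$ with the same constant terms. The pairs $(f+spa,\,g+spb)$, multiplied by a constant $1+O(s^2)$ to restore \eqref{norm}, form a deformation. Its velocity $a/f'-b/g'$ is close to $u$.

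On $\Homeo_C(S^1)$, let $v$ be a Laurent polynomial that is real on $S^1$. Let $\chi$ be smooth, compactly supported in $\C\setminus\{0\}$, and equal to $1$ near $S^1$. For small real $s$, the map $\varphi_s(w)=w\exp(is\chi(w)v(w))$ is a diffeomorphism of the sphere preserving $\Del$ and $\Del^*$. Let $W_s$ be the normalized quasiconformal map whose Beltrami coefficient is that of $\varphi_s\circ G$ outside $\mC$, and zero elsewhere. This coefficient is holomorphic in $s$, and vanishes near $\mC$, $0$ and $\infty$. There $W_s(z)$ is analytic in $(s,z)$. Hence
\[
f_s=c_sW_s\circ f,\qquad g_s=c_sW_s\circ g\circ\varphi_s^{-1},\qquad c_s=\bigl(W_s'(0)W_s'(\infty)\bigr)^{-1/2},
\]
with $c_0=1$, is a deformation, and it welds $\varphi_s\circ\gamma$. Using $\varphi_s\circ F$ inside $\mC$ instead gives a deformation that welds $\gamma\circ\varphi_s^{-1}$. By \eqref{chain}, the complex span of the velocities in case I contains
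\[
p^{-1}\,(w^{1-k}g')\circ G\qquad\text{and}\qquad p^{-1}\,(w^{1+k}f')\circ F,\qquad k\in\Z.
\]
The first family already spans a dense subspace of $C(\mC)$.

For $k\geq1$, the first function is holomorphic outside $\mC$ and vanishes at $\infty$, while the second is holomorphic inside and vanishes at $0$. By \eqref{action}, the corresponding combinations of deformations have $(\dot f,\dot g)=(0,w^{1-k}g')$ and $(-w^{1+k}f',0)$. Their velocities in case II are $-p^{-k}$ and $-p^k$. Finally, the deformation $\bigl(e^{-is}f(e^{2is}w),\,e^{-is}g(w)\bigr)$ has a velocity with mean value $2i\neq0$. Together these span a dense subspace of $C(S^1)$.
\end{proof}

\subsection{Welding maps that are not $C^1$ on the circle}\label{rough}
Let $\gamma\in\Homeo_C(S^1)$ be arbitrary. By results of Pommerenke \cite{Pom} and of Shen and Wei \cite{SW}, if a quasisymmetric homeomorphism $\gamma$ is absolutely continuous with $\log|\gamma'|\in\mathrm{VMO}$, then $\log f'\in\mathrm{VMOA}$. This applies to our $\gamma$. It also applies to $\gamma^{-1}$, whose interior map is $1/\overline{g(1/\bar w)}$. By the John--Nirenberg inequality \cite[Chapter VI]{Gar}, the functions $f'$, $1/f'$, $g'$ and $1/g'$ then lie in the Hardy class $H^q$ for every $q<\infty$. In particular, $f$ and $g$ are absolutely continuous on $S^1$, and $\mC$ is rectifiable.

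In place of $C(\Gamma)$, take as tangent space the algebra
\[
\mE(\Gamma)=\bigcap_{q<\infty}L^q(\Gamma,|dp|).
\]
By H\"older's inequality, composition with $f$ or $g$ is an isomorphism of $\mE(\mC)$ onto $\mE(S^1)$. So $x'$ and $y'$ are invertible elements of $\mE(\Gamma)$, and $u_n\in\mE(\Gamma)$. Of a deformation we now require only that $\gamma_s(w)$ be $C^1$ in $(s,w)$ and that, at $s=0$, the maps $f_s,g_s$ be differentiable in $s$ in every $L^q(S^1)$, $q<\infty$, with $f_s',g_s'$ continuous in $s$ in $L^2(S^1)$. Then $f_s\to f$ and $g_s\to g$ uniformly on $S^1$, and $\dot f/w$ and $\dot g/w$ lie in every $H^q$.

Lemma \ref{complete} and Proposition \ref{criterion} use no boundary smoothness. Elsewhere it enters in five places.
\begin{enumerate}
\item Cauchy's theorem is applied up to $\Gamma$. Pulled back to $\Del$ or $\Del^*$, each integrand is, apart from a pole at $0$ or $\infty$, a product of functions lying in every $H^q$. Such a product is in $H^1$, where the theorem holds.
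\item The limit in \eqref{parts} follows from the Cauchy--Schwarz inequality.
\item Equation \eqref{chain} holds almost everywhere. Indeed,
\[
\frac{f_s-f}{s}=\frac{g_s-g}{s}\circ\gamma_s+\frac{g\circ\gamma_s-g\circ\gamma}{s}.
\]
The first term tends to $\dot g\circ\gamma$ in $L^2$, because $\gamma_s\to\gamma$ in $C^1$. The second tends to $(g'\circ\gamma)\dot\gamma$ almost everywhere.
\item The uniqueness in Proposition \ref{dual} needs only that $u\,px'y'$ is integrable.
\item The families of weldings in Lemma \ref{dense} are deformations in the present sense, since $f$ and $g$ lie in every Sobolev space $W^{1,q}(S^1)$, $q<\infty$. The same proof gives density in $\mE(\Gamma)$.
\end{enumerate}
Therefore Theorem \ref{main} holds at every $\gamma\in\Homeo_C(S^1)$, with no assumption on its welding maps.

\end{document}
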